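\documentclass[prd,preprint,nofootinbib,amsmath,amssymb]{revtex4}

\newcommand{\R}{\mathcal{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\title{A lower bound on the violation of the Gell-Mann-Oakes-Renner relation in IR-conformal gauge theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In an infrared-conformal gauge theory with mass anomalous dimension $1<\gamma_*<2$, the Gell-Mann-Oakes-Renner ratio is known to have a finite chiral limit larger than one. A lower bound on the excess is derived. Up to an absolute constant, it involves only $\gamma_*$, the number of flavors, and the mass, decay constant and continuum threshold of the pseudoscalar channel. The derivation rests on a sum rule for $2-\gamma_*$ to which the pion pole does not contribute. Reflection positivity and locality bound this sum rule by the continuum spectral weight and the chiral condensate. An effective theory with a light dilaton reproduces the dependence of the bound on $\gamma_*$, on the number of flavors and on the ratio of mass to decay constant. The consequences for lattice studies are briefly examined.
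\end{abstract}

\maketitle

\section{Introduction}

This paper addresses a quantitative question about gauge theories in the conformal window~\cite{BanksZaks}: how accurately can they imitate the pion-pole dominance of QCD? I consider vector-like theories with $N_f\ge2$ Dirac fermions of equal mass $m$, with any gauge group and representation for which the massless theory has an infrared (IR) fixed point. The mass anomalous dimension at the fixed point is $\gamma_*$.

Let $\Sigma=-\langle\bar\psi\psi\rangle/N_f$, and let $M_{PS}$ and $F_{PS}$ be the mass and decay constant of the isovector pseudoscalar (PS) meson, which I will call the pion. The Gell-Mann-Oakes-Renner (GMOR) relation~\cite{GMOR} states that the \textit{GMOR ratio}
\begin{gather}
\R=\lim_{m\to0}\frac{m\Sigma}{F_{PS}^2M_{PS}^2}
\end{gather}
equals one if chiral symmetry is spontaneously broken. Patella~\cite{Patella} combined the chiral Ward identity with hyperscaling~\cite{DZ1,DZ2} to study this ratio in the conformal window. He found that $\R$ is infinite for $0<\gamma_*<1$, and that $1<\R<\infty$ for $1<\gamma_*<2$, because the continuum of the PS channel scales in the same way as the pole. The same classification was later discussed by the LSD collaboration for the eight-flavor $SU(3)$ theory~\cite{LSD}.

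For large anomalous dimensions this leaves a gap. Scaling gives no information on the size of the continuum, and I know of no lower bound on $\R-1$. The question is not academic: dilaton effective theories~\cite{GS,AIP1,AIP2} can display hyperscaling at leading order while having a pure pole in the PS channel. One should therefore not expect a bound that depends on $\gamma_*$ alone.

\medskip

I will show that, for $1<\gamma_*<2$ and under the general assumptions of section~\ref{sec:assumptions},
\begin{gather}
\R(\R-1)\ \ge\ c\,\delta^{24}\left(\frac{2-\gamma_*}{1+\gamma_*}\right)^2\frac{M_{PS}^2}{N_fF_{PS}^2}\ ,
\qquad
\delta=\min\left\{1,\frac{\sqrt{S_{PS}}}{M_{PS}}-1\right\} .
\label{eq:main}
\end{gather}
Here $S_{PS}$ is the squared threshold energy of the PS channel above the pole, and all ratios are taken in the chiral limit. The constant $c>0$ is a pure number, the same for all theories. No property of the scalar spectrum or of the scattering amplitudes enters the bound.

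The idea is that a field which creates only one-particle states from the vacuum is free, by the Jost-Schroer theorem~\cite{FJ,SW}. Its pole residue then cannot respond to a change of the quark mass, whereas hyperscaling requires that it does. To my knowledge the theorem has not been turned into an inequality of this kind. The closest quantitative results are the dispersive bounds on coupling constants of refs.~\cite{GI,Meiman}, which need a given three-particle vertex and an analytic two-body form factor. Two of the tools used here are borrowed from other contexts. Bounds on fields in terms of the Hamiltonian come from constructive field theory~\cite{GJ,GRS,FILS}, and the analytic structure of commutator matrix elements goes back to refs.~\cite{JL,Dyson}. The sum rule derived below is similar in spirit to the two-dimensional sum rule for scaling dimensions of ref.~\cite{DSC}.

Two limitations should be stated at once. I do not evaluate $c$, and my estimates would give a value far too small for numerical use. Also, nothing is added for $\gamma_*\le1$, and it is not established that any gauge theory of this class has $\gamma_*>1$. Eq.~\eqref{eq:main} is a condition that any such theory must satisfy.

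\medskip

Notations and assumptions are collected in section~\ref{sec:notation}. The sum rule is derived in section~\ref{sec:sumrule}, and it is estimated in section~\ref{sec:bound}, which completes the derivation of eq.~\eqref{eq:main}. Section~\ref{sec:dilaton} compares the bound with a theory containing a light dilaton, and section~\ref{sec:lattice} comments on lattice studies. Two technical steps are deferred to the appendices.

\section{Basic notations}
\label{sec:notation}

\subsection{Spectral decomposition and scaling}

Under the hyperscaling hypothesis, the chiral limits of the ratios in eq.~\eqref{eq:main} are their values in the \textit{mass-deformed UV-conformal theory}, in which the coupling sits at the fixed point and $m$ is the only scale~\cite{Patella}. I work in this theory throughout. For $1<\gamma_*<2$ its condensate and its PS susceptibility are UV-finite.

The correlator of $P=i\bar u\gamma_5d$ has the representation
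\begin{gather}
\langle P(x)P^\dag(0)\rangle=G^2\Delta(x,M_{PS}^2)+\int_{S_{PS}}^\infty R_{PS}(s)\Delta(x,s)\,ds\ ,
\label{eq:KL}
\end{gather}
where $\Delta$ is the free Euclidean propagator. Excited bound states are included in the positive measure $R_{PS}(s)ds$, which I call the continuum. I normalize the decay constant as $F_{PS}=mG/M_{PS}^2$, so that the GMOR relation carries no numerical factor. The chiral Ward identity equates the integral of eq.~\eqref{eq:KL} to $\Sigma/m$. Hence
\begin{gather}
\R-1=\frac{M_{PS}^2}{G^2}\int_{S_{PS}}^\infty R_{PS}(s)\frac{ds}{s}\ \ge\ 
\W\equiv\frac{M_{PS}^3}{G^2}\int_{S_{PS}}^\infty R_{PS}(s)\frac{ds}{s^{3/2}}\ .
\label{eq:W}
\end{gather}
I will bound the smaller quantity $\W$. There is nothing to prove if the pole is absent or if $\delta=0$, so I take $G>0$ and $\delta>0$.

Scale invariance implies $M_{PS}\propto F_{PS}\propto m^\lambda$, $m\Sigma\propto m^{4\lambda}$ and $G\propto m^\kappa$, with
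\begin{gather}
\lambda=\frac1{1+\gamma_*}\ ,\qquad \kappa=3\lambda-1=\frac{2-\gamma_*}{1+\gamma_*}\ .
\end{gather}
It is convenient to define
\begin{gather}
\sigma=m\left(\bar\psi\psi-\langle\bar\psi\psi\rangle\right)\ ,\qquad \E=N_fm\Sigma\ .
\end{gather}

\subsection{Assumptions}
\label{sec:assumptions}

Besides hyperscaling and the Ward identity, I use three standard properties of the theory.

\begin{itemize}
\item \textit{Locality and positivity.} The gauge-invariant fields obey the Wightman axioms~\cite{SW} with a mass gap, so that connected correlators decay exponentially. The size of this gap is not used.

\item \textit{Mass derivatives.} For $x\ne y$,
\begin{gather}
m\frac{\partial}{\partial m}\langle P(x)P^\dag(y)\rangle=-\int d^4z\,\langle P(x)\sigma(z)P^\dag(y)\rangle\ ,
\label{eq:action}
\end{gather}
as an ordinary integral. A contact term in the product of $\bar\psi\psi$ and $P$ would require a negative power of $m$ and is absent.

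\item \textit{Reflection positivity.} The theory is the limit of a regularized one which is reflection positive with respect to spatial planes, and in which a position-dependent mass enters the Hamiltonian linearly. The vacuum energy density and the matrix elements converge when the regulator is removed. Reflection positivity of lattice gauge theories with fermions is established in ref.~\cite{OS}.
\end{itemize}

The last assumption is needed only for the following \textit{energy bound}, derived in appendix~\ref{app:energy}. Let $H$ be the Hamiltonian, normalized to vanish on the vacuum. For any $\mu>0$ and any states $\Xi$ and $\Psi$,
\begin{gather}
|\langle\Xi|\sigma(0)|\Psi\rangle|\le\mu^2\sqrt{\E}\;\|N^{5/2}\Xi\|\,\|N^{5/2}\Psi\|\ ,\qquad N=1+\frac H\mu\ .
\label{eq:energy}
\end{gather}
The condensate thus controls all matrix elements of the scalar density. This is where $\gamma_*>1$ is essential.

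From now on I use units in which $M_{PS}=1$. The letter $C$ denotes absolute constants, which may change from one formula to the next.

\section{Sum rule for the anomalous dimension}
\label{sec:sumrule}

\subsection{The vacuum-to-pion amplitude}

Let $|k\rangle$ be the relativistically normalized pion state created by $P^\dag$, with energy $\omega$. For a Euclidean point $x$ define
\begin{gather}
r=|x|\ ,\qquad \zeta=-\omega x_0+i\,\mathbf{k}\cdot\mathbf{x}\ ,
\end{gather}
so that $\langle0|P(x)|k\rangle=Ge^\zeta$. The central objects are
\begin{gather}
B=\langle0|\mathrm{T}\,P(x)\sigma(0)|k\rangle\ ,\qquad U=(1-\partial^2)B\ .
\end{gather}
For $x_0>0$ the operator $1-\partial^2$ removes the pion from the intermediate states, so $U$ is sensitive only to the continuum.

Appendix~\ref{app:analytic} shows that for $x\neq0$ both amplitudes depend only on $r$ and $\zeta$, and that at fixed $r>0$:
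\begin{itemize}
\item[\textit{(a)}] $B(r,\zeta)$ and $U(r,\zeta)$ are entire functions of $\zeta$;
\item[\textit{(b)}] $e^{-\zeta}B$ and $e^{-\zeta}U$ grow at most polynomially in the half-plane $\re\zeta\ge-2$.
\end{itemize}
The constants implicit in \textit{(b)} depend on the theory, but they will not appear in any estimate.

\subsection{Derivation of the sum rule}

Take the pion at rest, so that $\zeta=-x_0$, and set
\begin{gather}
\beta(t)=e^t\int d^3\mathbf{x}\,B(t,\mathbf{x})\ .
\end{gather}
For $t\to-\infty$ this function vanishes exponentially, because $\langle\sigma\rangle=0$. For $t\to+\infty$ the one-pion intermediate state dominates, and $\beta$ approaches a real constant $\beta_\infty$ exponentially fast. Define $\beta_1=\int dt\,[\beta(t)-\theta(t)\beta_\infty]$.

Let $c_{PS}(T)$ be the correlator~\eqref{eq:KL} at time $T$ and zero spatial momentum. By scale invariance,
\begin{gather}
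m\frac{\partial c_{PS}}{\partial m}=\left(2\kappa-\lambda+\lambda T\frac{\partial}{\partial T}\right)c_{PS}
=\frac{G^2}{2}e^{-T}\left[2\kappa-\lambda-\lambda T+o(1)\right]
\label{eq:lhs}
\end{gather}
at large $T$. The same derivative is given by eq.~\eqref{eq:action}. In the region $z_0>T/2$, the operator $P^\dag$ precedes the other two by at least $T/2$. The state it creates can then be replaced by a pion at rest, with an error $o(e^{-T})$. This region contributes
\begin{gather}
-\frac G2e^{-T}\int_{-\infty}^{T/2}\beta(t)\,dt=-\frac G2e^{-T}\left[\frac T2\beta_\infty+\beta_1+o(1)\right] .
\end{gather}
By time reflection, the region $z_0<T/2$ contributes the complex conjugate. Comparing with eq.~\eqref{eq:lhs} gives
\begin{gather}
\beta_\infty=\lambda G\ ,\qquad \re\beta_1=\left(\frac\lambda2-\kappa\right)G\ .
\label{eq:betas}
\end{gather}
The first relation is the Feynman-Hellmann theorem for the pion mass~\cite{DZ2}.

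Now $\int d^3\mathbf{x}\,U=e^{-t}(2\beta'-\beta'')$ as a distribution in $t$. Moreover $\int t\beta'dt=-\beta_1$ and $\int t\beta''dt=-\beta_\infty$. Therefore $\int d^4x\,\zeta e^{-\zeta}U=2\beta_1-\beta_\infty$. Inserting eq.~\eqref{eq:betas}, the terms with $\lambda$ cancel and one finds the \textit{sum rule}
\begin{gather}
\frac{2-\gamma_*}{1+\gamma_*}\,G=-\frac12\,\re\int d^4x\ \zeta e^{-\zeta}\,U\ .
\label{eq:sumrule}
\end{gather}
At this stage $U$ may include terms supported at $x=0$. They will be shown not to contribute, provided that the angular integration is done first.

\section{Bound on the GMOR ratio for large anomalous dimensions}
\label{sec:bound}

The sum rule involves $U$ on the real segment $-r\le\zeta\le r$. For $\zeta<0$ the field $P$ acts directly on the vacuum, and $U$ is small if the continuum is small. For $\zeta>0$ it acts on the pion, and no such statement is available. The strategy is to estimate $U$ at complex $\zeta$ in the left half-plane by using moving pions, and to carry the estimate to the right by analyticity. The small parameter is
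\begin{gather}
K=\sqrt{\E\,G^2\,\W}\ .
\end{gather}

\subsection{Estimate in the left half-plane}

At fixed $r$ define
\begin{gather}
a=-\re\zeta\ ,\qquad L=\frac{|\zeta-r|+|\zeta+r|}2\ ,\qquad Q=\frac{L+1}r\ .
\end{gather}
The level curves of $L$ are ellipses with foci $\pm r$. One has $\max\{r,|\zeta|\}\le L\le r+|\zeta|$, and $L$ changes by at most 1 when $\zeta$ does. I will show that for $a\ge2$
\begin{gather}
|U(r,\zeta)|\le CK\,r\,Q^{13/2}\,e^{-(1+\delta)ra/L}\ ,
\label{eq:leftU}\\
|B(r,\zeta)|\le C\sqrt{\E\Sigma/m}\;r\,Q^4\ .
\label{eq:leftB}
\end{gather}

The \textit{first step} is to build a suitable wave packet. Take $x=(t,x_1,0,0)$ with $t,x_1>0$ and $t^2+x_1^2=r^2$, so that $\zeta(k)=-\omega t+ik_1x_1$. The mass shell is mapped onto the region $a>0$, $a^2/t^2-(\im\zeta)^2/x_1^2\ge1$. Its boundary is a hyperbola with foci $\pm r$, and the region is equivalently described by $ra/L\ge t$. After integration over the azimuth, the invariant measure becomes flat:
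\begin{gather}
\frac{d^3\mathbf{k}}{(2\pi)^32\omega}\ \to\ \frac{d\omega\,dk_1}{8\pi^2}=\frac{d^2\zeta}{8\pi^2tx_1}\ .
\end{gather}
Given a point $\zeta_0$ with $a_0\ge2$, choose
\begin{gather}
t=r\,\frac{a_0-1}{L_0+1}\ ,\qquad \mu=\frac{a_0+1}t\ ,\qquad \ell=\min\{1,t\}\ .
\end{gather}
The unit disc centered at $\zeta_0$ then lies in the region above, and its points correspond to energies $\omega\le\mu$. From $2\le a_0\le L_0$ and $r\le L_0$ one checks that
\begin{gather}
t<r\ ,\qquad \frac1\ell\le\mu\le3Q_0\ ,\qquad t\ge\frac{ra_0}{L_0}-2\ .
\label{eq:elementary}
\end{gather}
Let $\Psi$ be the one-pion state with wave function $\varphi(|\zeta(k)-\zeta_0|)$, where $\varphi\ge0$ is a fixed smooth bump supported in the unit disc. Since $U$ is holomorphic, its average with this weight is its value at the center. Hence
\begin{gather}
|U(r,\zeta_0)|=C\sqrt{tx_1}\ \frac{|\langle\Xi|\sigma(0)|\Psi\rangle|}{\|\Psi\|}\ ,\qquad
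\langle\Xi|=\langle0|(1-\partial^2)P(x)\ .
\label{eq:mean}
\end{gather}

The \textit{second step} is to apply the energy bound~\eqref{eq:energy}. On the wave packet one has $N\le2$. The norm involving $\Xi$ is given by the spectral representation, from which the pole drops out. Using $N\le1+\ell H$, and $(s-1)^2\le s^{-3/2}E^7$ for $E\ge\sqrt s\geq1$, one gets
\begin{align}
\|N^{5/2}\Xi\|^2&\le\int ds\,R_{PS}(s)(s-1)^2\int_{\sqrt s}^\infty\frac{E\,dE}{4\pi^2}(1+\ell E)^5e^{-2Et}\nonumber\\
&\le\frac{G^2\W}{4\pi^2}\int_{1+\delta}^\infty dE\,E^8(1+\ell E)^5e^{-2Et}
\le C\,G^2\W\,\ell^{-9}e^{-2(1+\delta)t}\ .
\label{eq:norm}
\end{align}
Eqs.~\eqref{eq:elementary}--\eqref{eq:norm} and $\sqrt{tx_1}\le r$ give eq.~\eqref{eq:leftU}.

For $B$ one takes $\langle\Xi|=\langle0|P(x)$. The full spectral measure, weighted with $1/s$, integrates to $\Sigma/m$. Using $1\le E^2/s$, the right-hand side of eq.~\eqref{eq:norm} is replaced by $C(\Sigma/m)\ell^{-4}$, which gives eq.~\eqref{eq:leftB}.

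\subsection{Short distances}

I use the Phragm\'en-Lindel\"of principle in the following form~\cite{Titchmarsh}. If a function is holomorphic and polynomially bounded in a domain contained in a half-plane, then any bound on its modulus along the boundary holds in the whole domain. Define
\begin{gather}
\Phi(\zeta)=e^{-\zeta}\,U(r,\zeta)\left(\frac r{\zeta+3+3r}\right)^{13/2} .
\end{gather}
On the line $\re\zeta=-2$ one has $L+1\le4|\zeta+3+3r|$, and eq.~\eqref{eq:leftU} gives $|\Phi|\le CKr$. By properties \textit{(a)} and \textit{(b)}, it follows that
\begin{gather}
|\Phi(\zeta)|\le CKr\qquad\textrm{for }\re\zeta\ge-2\textrm{ and all }r>0\ .
\label{eq:PL1}
\end{gather}
The amplitude is therefore small for both orderings of the operators. The same argument applies to $B$, with the exponent 4 in place of $13/2$. In particular, for $r\le1$ and $|\zeta|\le1$,
\begin{gather}
|e^{-\zeta}U|\le CKr^{-11/2}\ ,\qquad |e^{-\zeta}B|\le C\sqrt{\E\Sigma/m}\;r^{-3}\ .
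\label{eq:short}
\end{gather}

Two powers of $r$ are gained in the angular integration. If $f$ is holomorphic and $|f|\le A$ in the unit disc, then $|f(\zeta)-f(0)|\le2A|\zeta|$ by the Schwarz lemma. For the pion at rest, $\zeta$ averages to zero on the sphere $|x|=r$. The average of $\zeta f(\zeta)$ is thus at most $2Ar^2$ in modulus. The region $0<r\le1$ contributes to the sum rule at most
\begin{gather}
CK\int_0^1dr\,r^3\,r^2\,r^{-11/2}\le CK\ .
\label{eq:near}
\end{gather}

It remains to exclude a contribution from the origin. Let $\vartheta(r)$ be a smooth cutoff on the scale $\epsilon$, equal to 1 for $r<\epsilon$ and to 0 for $r>2\epsilon$. The part of the integral~\eqref{eq:sumrule} weighted with $\vartheta$ is
\begin{gather}
\int d^4x\,B\,(1-\partial^2)\left(\vartheta\zeta e^{-\zeta}\right)
=\int d^4x\,e^{-\zeta}B\left\{2\vartheta-\zeta\left[\partial^2\vartheta+2(1-\zeta)\frac{\vartheta'}r\right]\right\} .
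\end{gather}
By eq.~\eqref{eq:short} the first term is $O(\epsilon)$. In the second term the square bracket is $O(\epsilon^{-2})$ and is supported at $r\sim\epsilon$. After angular averaging, this term is $O(\epsilon^4\epsilon^{-2}\epsilon^2\epsilon^{-3})=O(\epsilon)$. Both vanish as $\epsilon\to0$.

\subsection{Long distances}

For $r\ge1$, the estimate~\eqref{eq:PL1} must be improved to an exponential decay. This is where the threshold enters. Let $\mathcal{D}$ be the ellipse $L<(1+\delta/2)r$, in which $L+1\le|\zeta+3+3r|$. In the left half of its closure,
\begin{gather}
|\Phi(\zeta)|\le CKr\,e^{-\delta a/3}\ .
\label{eq:ellipse}
\end{gather}
For $a\ge2$ this follows from eq.~\eqref{eq:leftU} and $\frac{1+\delta}{1+\delta/2}\ge1+\frac\delta3$. For $0\le a\le2$ it follows from eq.~\eqref{eq:PL1}.

Set $y_0=r\sqrt\delta/2$, so that the minor semi-axis of $\mathcal{D}$ is at least $2y_0$. Cut the plane along the two half-lines $\zeta=iy$, $|y|\ge y_0$. On the cut plane write $\zeta=y_0\sinh u$ with $|\im u|<\pi/2$, and define
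\begin{gather}
w(\zeta)=y_0e^{-u}=\sqrt{\zeta^2+y_0^2}-\zeta\ .
\end{gather}
This function has three properties.
\begin{itemize}
\item It is bounded for $\re\zeta\ge0$, and $\re w$ vanishes on the cuts.
\item On the left half of the boundary of $\mathcal{D}$ one has $|\zeta|\ge2y_0$, hence $\cosh(\re u)\ge2$ with $\re u<0$. Therefore $\re w=2a/(1-e^{2\re u})\le3a$.
\item On the segment $[-r,r]$ it is decreasing, and $w\ge r(\sqrt{1+\delta/4}-1)\ge\delta r/9$.
\end{itemize}

Consider $\Phi\,e^{\delta w/9}$ on the union of $\mathcal{D}$ and the right half-plane, with the cuts removed. It is holomorphic and bounded there. Its modulus is at most $CKr$ on the cuts by eq.~\eqref{eq:PL1}, and on the elliptic part of the boundary by eq.~\eqref{eq:ellipse}. The same bound then holds inside. Since $|\zeta+3+3r|\le7r$ on the real segment,
\begin{gather}
|e^{-\zeta}U(r,\zeta)|\le CKr\,e^{-\delta^2r/81}\qquad\textrm{for }r\ge1\ ,\ -r\le\zeta\le r\ .
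\end{gather}
The region $r\ge1$ is absolutely convergent, and contributes to the sum rule at most
\begin{gather}
CK\int_1^\infty dr\,r^5e^{-\delta^2r/81}\le CK\delta^{-12}\ .
\label{eq:far}
\end{gather}

\subsection{The bound}

Inserting eqs.~\eqref{eq:near} and~\eqref{eq:far} in the sum rule gives $\kappa G\le C\delta^{-12}\sqrt{\E G^2\W}$. Squaring, and restoring the pion mass,
\begin{gather}
\R-1\ \ge\ \W\ \ge\ c\,\delta^{24}\left(\frac{2-\gamma_*}{1+\gamma_*}\right)^2\frac{M_{PS}^4}{N_fm\Sigma}\ .
\label{eq:final}
\end{gather}
Since $m\Sigma=\R F_{PS}^2M_{PS}^2$, this proves eq.~\eqref{eq:main}. The bound on $\W$ is the stronger statement. A state of mass $\sqrt s$ contributes less to $\W$ than to $\R-1$, by a factor $M_{PS}/\sqrt s$, so the required spectral weight cannot be moved to arbitrarily high energy at fixed $\R$.

\section{Comparison with a light dilaton}
\label{sec:dilaton}

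How much of eq.~\eqref{eq:final} could be improved? An indication comes from the dilaton effective theory~\cite{GS,AIP1,AIP2} with an exactly scale-invariant potential:
\begin{gather}
\mathcal{L}=\frac12(\partial\chi)^2+\frac g4\chi^4+\frac{\xi^2}4\chi^2\,\tr\,\partial_\mu\mathcal{U}^\dag\partial_\mu\mathcal{U}-\frac{b\,m}2\chi^{3-\gamma_*}\tr(\mathcal{U}+\mathcal{U}^\dag)\ .
\end{gather}
This section is a leading-order calculation in this model, and I do not claim that a gauge theory realizes it.

At tree level hyperscaling is exact and $\R=1$. The dilaton mass $M_d$ and $v=\langle\chi\rangle$ satisfy $M_d^2v^2=(3-\gamma_*)(1+\gamma_*)\E$. The ratio $M_d/M_{PS}$ is set by $\xi$, and $M_{PS}/F_{PS}$ becomes arbitrarily small for $g\to0$. In terms of the canonically normalized pion field, $P=G(\chi/v)^{2-\gamma_*}\pi+O(\pi^3)$.

The sum rule is easily checked. The term $\pi(\chi-v)$ in $P$ gives $B$ a contribution $e^\zeta f(r)$ with $\int d^4x\,f=-\kappa G$, which saturates eq.~\eqref{eq:sumrule}. All other tree-level terms in $U$ are $e^\zeta$ times a rotation-invariant distribution, and drop out.

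The continuum starts with pion-dilaton states. Adding the direct term and the pion-pole diagram gives
\begin{gather}
\langle0|P(0)|\pi d\rangle=\frac Gv\left[2-\gamma_*+\frac{M_d^2+(1-\gamma_*)M_{PS}^2}{s-M_{PS}^2}\right] .
\label{eq:amp}
\end{gather}
For $M_d=M_{PS}$, which corresponds to $\delta=1$, the bracket reduces to $(2-\gamma_*)s/(s-M_{PS}^2)$. The two-body phase space then yields a UV-finite result:
\begin{gather}
\W=\frac{(2-\gamma_*)^2M_{PS}^2}{16\pi^2v^2}\int_4^\infty\frac{\sqrt{y-4}}{(y-1)^2}\,dy
=\frac1{32\sqrt3\,\pi}\,\frac{1+\gamma_*}{3-\gamma_*}\left(\frac{2-\gamma_*}{1+\gamma_*}\right)^2\frac{M_{PS}^4}{N_fm\Sigma}\ .
\label{eq:eft}
\end{gather}
The factor $(1+\gamma_*)/(3-\gamma_*)$ lies between 1 and 3. The model therefore matches eq.~\eqref{eq:final} up to a bounded factor, simultaneously in $\gamma_*$, $N_f$ and $M_{PS}/F_{PS}$.

For $\delta=M_d/M_{PS}\to0$, eq.~\eqref{eq:amp} gives instead $\W\propto\delta^2\log(1/\delta)\,M_{PS}^4/\E$. Some dependence on the threshold is thus to be expected, although the power 24 is presumably far from optimal.

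\section{GMOR ratio on the lattice}
\label{sec:lattice}

A lattice definition of $\R$ was given in ref.~\cite{Patella}. The other quantities in eq.~\eqref{eq:main} are extracted from the PS correlator and its mass dependence. The inequality lists all the ways in which a conformal theory with $\gamma_*>1$ can have $\R$ close to one:
\begin{itemize}
\item the pion is light compared with $\sqrt{N_f}F_{PS}$;
\item $\gamma_*$ is close to the free-field value 2;
\item the PS continuum starts just above the pole.
\end{itemize}
If $M_{PS}/(\sqrt{N_f}F_{PS})$, $2-\gamma_*$ and $\delta$ all stay away from zero, then so does $\R-1$, uniformly over gauge groups and representations. Eq.~\eqref{eq:eft} warns that the effect may nevertheless be numerically small. A ratio compatible with one should be read together with $M_{PS}/F_{PS}$ before it is taken as evidence for chiral symmetry breaking.

\section{Conclusions}

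For $1<\gamma_*<2$, the statement that the pion pole does not saturate the chiral Ward identity has been turned into the inequality
\begin{gather}
m\Sigma\ \ge\ \frac{F_{PS}^2M_{PS}^2}{2}\left[1+\sqrt{1+4c\,\delta^{24}\left(\frac{2-\gamma_*}{1+\gamma_*}\right)^2\frac{M_{PS}^2}{N_fF_{PS}^2}}\ \right] ,
\end{gather}
valid in the chiral limit with an absolute constant $c>0$.

Three facts are responsible. Hyperscaling makes the pion residue depend on the quark mass. Locality allows this dependence only through the continuum of the PS channel. Reflection positivity limits the coupling of the scalar density to that continuum by the chiral condensate.

Two problems remain open. One is a realistic value of $c$, which eq.~\eqref{eq:eft} suggests is at most about $6\times10^{-3}$. The other is an analogous bound on a convergent moment of $R_{PS}$ for $\gamma_*\le1$. In that range the vacuum energy has a divergent term quadratic in the mass, and the energy bound used here is lost.

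\appendix

\section{Energy bound}
\label{app:energy}

Put the regularized theory on a spatial torus, tiled by $n$ equal cubes with an even number of them in each direction. Give the fermions a mass $m_j$ in the $j$-th cube. Reflection positivity through the faces of the cubes implies the chessboard estimate~\cite{FILS} for the partition function:
\begin{gather}
Z[m_1,\dots,m_n]\le\prod_{j=1}^nZ[m_j,\dots,m_j]^{1/n}\ .
\end{gather}
Send the time extent to infinity. The estimate then says that the ground-state energy is at least $\int d^3\mathbf{x}\,\V(m(\mathbf{x}))$, where $\V(m')$ is the vacuum energy density at uniform mass $m'$.

Write $m(\mathbf{x})=m[1+h(\mathbf{x})]$ and $\sigma(h)=\int d^3\mathbf{x}\,h\sigma$. Since $\V'(m)=\langle\bar\psi\psi\rangle$, one obtains
\begin{gather}
H+\sigma(h)\ge\int d^3\mathbf{x}\left[\V(m+mh)-\V(m)-mh\V'(m)\right] .
\label{eq:chess}
\end{gather}
For $h$ of compact support, one can now take the infinite-volume and continuum limits.

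For $m'\ge0$, scale invariance gives $\V(m')=-(\E/\nu)(m'/m)^\nu$ up to a constant, with $\nu=4/(1+\gamma_*)<2$. Changing the sign of the mass preserves the modulus of the fermion determinant, so $\V(-m')\ge\V(m')$~\cite{VW}. By concavity,
\begin{gather}
|1+h|^\nu=(1+2h+h^2)^{\nu/2}\le1+\nu h+\frac\nu2h^2\ .
\end{gather}
Eq.~\eqref{eq:chess} therefore implies $H+\sigma(h)\ge-\frac12\E\|h\|^2$, where $\|h\|$ is the $L^2$ norm. Multiplying $h$ by $\pm\sqrt{2\mu/\E}/\|h\|$ gives
\begin{gather}
\pm\sigma(h)\le\sqrt{\E\mu/2}\;\|h\|\,N\ .
\end{gather}
This holds for real step functions, which are dense in $L^2$.

Let $f(\mathbf{x})=\langle\Xi|\sigma(0,\mathbf{x})|\Psi\rangle$. Applying the last inequality to the real and imaginary parts of $f$, one finds
\begin{gather}
\|f\|\le\sqrt{\E\mu}\;\|N^{1/2}\Xi\|\,\|N^{1/2}\Psi\|\ .
\end{gather}
Derivatives of $f$ are commutators with the momentum $\mathbf{P}$, and $|\mathbf{P}|\le H\le\mu N$. Expanding the double commutator gives
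\begin{gather}
\|(\mu^2-\nabla^2)f\|\le5\mu^2\sqrt{\E\mu}\;\|N^{5/2}\Xi\|\,\|N^{5/2}\Psi\|\ .
\end{gather}
Finally, the Cauchy-Schwarz inequality in momentum space gives $|f(\mathbf{0})|\le(8\pi\mu)^{-1/2}\|(\mu^2-\nabla^2)f\|$. Since $25<8\pi$, eq.~\eqref{eq:energy} follows.

\section{Analyticity of the amplitude}
\label{app:analytic}

The Lorentz group acts transitively on the mass shell, so it is enough to consider the pion at rest. The matrix elements $\langle0|P(x)\sigma(0)|k\rangle$ and $\langle0|\sigma(x)P(0)|k\rangle$ are tempered distributions in Minkowski space, with Fourier transforms supported in the forward cone. In Euclidean coordinates they are holomorphic in the tube
\begin{gather}
d(x)\equiv\re x_0-|\im\mathbf{x}|>0\ ,
\end{gather}
where they are bounded by a constant times $(1+|x|)^p(1+d^{-p})$ for some $p$~\cite{SW,RS}. By rotational invariance they depend only on $x_0$ and $\mathbf{x}^2$. Boosting back shows that $B$ depends only on $r$ and $\zeta$.

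The amplitude $B$ is given by the first matrix element if $d(x)>0$, and by $e^\zeta\langle0|\sigma(-x)P(0)|k\rangle$ if $d(-x)>0$. By locality, the boundary values of the two expressions coincide at real spacelike Minkowski points. By the edge-of-the-wedge theorem~\cite{SW}, they join into a single function which is holomorphic near those points.

Consider now the complex curve $x=r(\cos\theta,\sin\theta,0,0)$ with $\theta=\alpha+i\eta$. On it,
\begin{gather}
\zeta=-r\cos\theta\ ,\qquad L=r\cosh\eta\ ,\qquad |\re\zeta|=L|\cos\alpha|\ .
\end{gather}
If $\pm\cos\alpha>0$, then
\begin{gather}
d(\pm x)=r|\cos\alpha|\,e^{-|\eta|}\ge\frac{r^2|\re\zeta|}{2L^2}>0\ .
\end{gather}
If $\cos\alpha=0$, then $x$ is a real spacelike Minkowski point. Hence $B$ is an entire function of $\theta$. It is even and $2\pi$-periodic, and therefore it is an entire function of $\zeta$. This is property \textit{(a)}.

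For $\re\zeta\ge-3$, the bounds in the tubes give
\begin{gather}
|e^{-\zeta}B|\le C_r(1+|\zeta|)^{3p}\left(1+|\re\zeta|^{-p}\right) ,
\end{gather}
with a constant $C_r$ that depends on $r$ and on the theory. The singular factor can be removed. Indeed, $\log|e^{-\zeta}B|$ is bounded by its average over the unit circle centered at $\zeta$, and the average of $\log|\re\zeta|$ over any unit circle is at least $-\log2$. This proves property \textit{(b)}. The same argument applies to $U$, since $(1-\partial^2)P$ is also a local scalar field.

\end{document}
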